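\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sn}{\mathbb S}
\newcommand{\diver}{\operatorname{div}}

\title[A short proof of the Weinstock inequalities]{A short proof of the Weinstock inequalities for outward-minimizing domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Gao--Wei--Zhou that, among smooth outward-minimizing domains of given boundary area in Euclidean or hyperbolic space, balls are the only maximizers of the first nonzero Steklov eigenvalue. No curvature flow is used. The main step is to compare the domain with its unions with concentric balls. All dimensions are treated at once.
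\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ stands for $\R^n$ or $\HH^n$, $n\geq2$, and $\Omega\subset M$ is a bounded connected open set whose boundary $\Sigma$ is smooth, with outward unit normal $\nu$. A number $\sigma$ is a Steklov eigenvalue of $\Omega$ if some nonzero harmonic function $u$ satisfies $\partial_\nu u=\sigma u$ on $\Sigma$. The smallest positive one is
\begin{equation}\label{eq:rayleigh}
    \sigma_1(\Omega)
    =\inf\left\{
        \frac{\int_\Omega |\nabla u|^2\,dv}{\int_{\Sigma} u^2\,d\mu}:
        u\in H^1(\Omega),\ u|_\Sigma\neq0,\ \int_{\Sigma}u\,d\mu=0
      \right\}.
\end{equation}

By a theorem of Weinstock \cite{W1954}, no simply connected planar domain has larger $\sigma_1$ than the disk of the same perimeter. For $n\geq3$, Fraser--Schoen \cite{FS2019} found contractible domains that do better than the ball, so a geometric hypothesis is needed. In $\R^n$, the ball was shown to be optimal among convex domains by Bucur--Ferone--Nitsch--Trombetti \cite{BFNT2021}, and among star-shaped mean-convex domains by Kwong--Wei \cite{KW2023}.

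The corresponding problem in $\HH^n$ was posed in \cite[Open Question~4.27]{CGGS24}. Gu--Li--Wan solved it for star-shaped mean-convex domains, first for $n\geq4$ \cite{GLW25} and then for $n=3$ \cite{GLW26}. Sun--Wang--Wang \cite{SWW26} gave a radial estimate that covers all $n\geq3$ together. In both geometries these proofs use inverse mean curvature flow.

Gao--Wei--Zhou \cite{GWZ26} recently reached the class of outward-minimizing domains, and our aim is to give a short proof of their two theorems. Writing $P$ for perimeter, one calls $\Omega$ \emph{outward minimizing} if $P(\Omega)\leq P(E)$ whenever $E$ is a bounded set of finite perimeter with $|\Omega\setminus E|=0$. The theorems are stated in \cite{GWZ26} for $n\geq3$. The proof below also covers $n=2$. We begin with the Euclidean statement.

\begin{theorem}[{\cite[Theorem~1.1]{GWZ26}}]\label{thm:euc}
Every smooth bounded outward-minimizing domain $\Omega\subset\R^n$ satisfies
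\begin{equation}\label{eq:euc}
    \sigma_1(\Omega)|\partial\Omega|^{\frac1{n-1}}
    \leq|\Sn^{n-1}|^{\frac1{n-1}},
\end{equation}
with equality exactly when $\Omega$ is a ball.
\end{theorem}

The outward-minimizing hypothesis enters only through Proposition \ref{prop:three-term}. Let $r$ be the distance from any chosen origin, and let $B_R$ be the centered ball with $|\partial B_R|=|\Sigma|$. The proposition says that, in either geometry and for non-decreasing $f$,
\begin{equation*}
    \int_\Sigma f(r)\,d\mu-\int_\Omega f'(r)\,dv
    \geq
    \int_{\partial B_R} f(r)\,d\mu-\int_{B_R} f'(r)\,dv.
\end{equation*}
For $f=r^k$ in $\R^n$, this is the three-term inequality obtained by flow methods in \cite{KW2023} and \cite[Proposition~3.1]{GWZ26}; see also \cite{GR2020}. We use $f=r^2/R$ for Theorem \ref{thm:euc}. Another choice of $f$ gives the hyperbolic statement.

\begin{theorem}[{\cite[Theorem~1.2]{GWZ26}}]\label{thm:hyp}
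If $\Omega\subset\HH^n$ is a smooth bounded outward-minimizing domain and $\Omega^*$ is a geodesic ball with the same boundary area, then
\begin{equation}\label{eq:hyp}
    \sigma_1(\Omega)\leq\sigma_1(\Omega^*),
\end{equation}
with equality exactly when $\Omega$ is a geodesic ball.
\end{theorem}

Let us compare the two proofs. In \cite{GWZ26}, the domain is evolved by the weak inverse mean curvature flow of Huisken--Ilmanen \cite{HI2001}. For each geometry a monotone quantity is followed through the jumps of the flow and out to infinity. The hyperbolic case then needs different radial estimates for $n=3$, $n=4$ and $n\geq5$. The argument of \cite{SWW26} can replace this last step, but it still starts from the inequality produced by the flow. Here we apply the definition of outward minimality to the sets $\Omega\cup B_t$ and integrate in $t$. Since $f$ is arbitrary, we can take it proportional to the boundary weight that occurs in the Rayleigh quotient, and a single mass transplantation finishes the proof. The only geometric theorem used is the classical isoperimetric inequality, which is also needed in \cite{GWZ26}.

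Several ingredients are borrowed. The test functions and their centering come from Weinberger \cite{We56}, Brock \cite{Br01} and Binoy--Santhanam \cite{BS14}. Mass transplantation is due to Weinberger, and Freitas--Laugesen \cite{FL21} apply it after turning a boundary term into a volume integral. Sun--Wang--Wang \cite{SWW26} observed, for a different density in the same problem, that a single crossing at the comparison radius can replace monotonicity. Unions with balls are the usual competitors in density estimates for perimeter minimizers; see \cite{Maggi2012}. In work on the first Robin eigenvalue, Zhao \cite[Lemma~3.2]{Zhao26} similarly integrates a perimeter comparison, over the unions of a domain with the inner parallel sets of its minimizing hull.

Section \ref{sec.2} contains the two comparisons common to both geometries. Theorem \ref{thm:euc} is proved in Section \ref{sec.3} and Theorem \ref{thm:hyp} in Section \ref{sec.4}.

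\section{Comparison with concentric balls}\label{sec.2}

Fix an origin $O\in M$, not necessarily in $\Omega$. In polar coordinates the metric is $dr^2+\lambda(r)^2g_{\Sn^{n-1}}$, with $\lambda=r$ in $\R^n$ and $\lambda=\sinh r$ in $\HH^n$. Functions of $r$ are also regarded as functions on $M$. Put $B_t=\{r<t\}$ and $S_t=\partial B_t$. We write $|\cdot|$ for the volume of a region and for the area of a subset of a hypersurface. From now on, $\Omega$ is outward minimizing and $R$ is defined by
\begin{equation*}
    |S_R|=|\Sigma|.
\end{equation*}

\subsection{The weighted three-term inequality}

\begin{proposition}\label{prop:three-term}
If $f\in C^0([0,\infty))\cap C^1((0,\infty))$ is non-decreasing, then
\begin{equation}\label{eq:three-term}
    \int_\Sigma f\,d\mu-\int_\Omega f'\,dv
    \geq f(R)|S_R|-\int_{B_R}f'\,dv.
\end{equation}
\end{proposition}

\begin{proof}
By Sard's theorem, $S_t$ is transverse to $\Sigma$ for almost every $t>0$. For such $t$ we have $|\Sigma\cap S_t|=0$, and the bounded open sets $\Omega\cup B_t$ and $\Omega\setminus\overline{B_t}$ have Lipschitz boundary. Set
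\begin{equation*}
    m(t):=|\Sigma\setminus B_t|-|S_t\cap\Omega|.
\end{equation*}
The first set contains $\Omega$, so outward minimality gives
\begin{equation}\label{eq:inside}
    |\Sigma|\leq P(\Omega\cup B_t)
    =|\Sigma\setminus B_t|+|S_t\setminus\Omega|
    =m(t)+|S_t|.
\end{equation}
On the second set, $\diver\partial_r=(n-1)\lambda'/\lambda>0$, so the divergence theorem gives
\begin{equation}\label{eq:outside}
    0\leq\int_{\Sigma\setminus B_t}\langle\partial_r,\nu\rangle\,d\mu-|S_t\cap\Omega|
    \leq m(t).
\end{equation}

Since $|\Sigma|=|S_R|$, we may subtract a constant from $f$ and assume $f(0)=0$. Fubini's theorem and polar coordinates then yield
\begin{equation*}
    \int_\Sigma f\,d\mu=\int_0^\infty f'(t)|\Sigma\setminus B_t|\,dt,
    \qquad
    \int_\Omega f'\,dv=\int_0^\infty f'(t)|S_t\cap\Omega|\,dt.
\end{equation*}
Use \eqref{eq:inside} for $t<R$ and \eqref{eq:outside} for $t>R$. The left-hand side of \eqref{eq:three-term} becomes
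\begin{equation*}
    \int_0^\infty f'(t)m(t)\,dt
    \geq\int_0^Rf'(t)\bigl(|S_R|-|S_t|\bigr)\,dt
    =f(R)|S_R|-\int_{B_R}f'\,dv.\qedhere
\end{equation*}
\end{proof}

\subsection{Mass transplantation}

The isoperimetric inequality in $\R^n$ and $\HH^n$ (see \cite{Maggi2012,Sch43}) states that a smooth bounded domain has at most the volume of a ball with the same boundary area. Thus $|\Omega|\leq|B_R|$, and Weinberger's argument takes the following form.

\begin{lemma}\label{lem:transplant}
Suppose that $w\in C^0([0,\infty))$ satisfies
\begin{equation}\label{eq:crossing}
    w(R)\geq0,\qquad
    w>w(R)\ \text{ on }(0,R),\qquad
    w<w(R)\ \text{ on }(R,\infty).
\end{equation}
Then $\int_\Omega w\,dv\leq\int_{B_R}w\,dv$, and equality forces $\Omega=B_R$.
\end{lemma}

\begin{proof}
Both terms on the right of
\begin{equation*}
    \int_{B_R}w\,dv-\int_\Omega w\,dv
    =\int_{\Omega\triangle B_R}|w-w(R)|\,dv+w(R)\bigl(|B_R|-|\Omega|\bigr)
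\end{equation*}
are nonnegative. If the first vanishes, then $|\Omega\triangle B_R|=0$, so the open sets $\Omega$ and $B_R$ have the same closure. Each is the interior of its closure, hence $\Omega=B_R$.
\end{proof}

\section{The Euclidean case}\label{sec.3}

In $\R^n$ the function $w$ is linear, and \eqref{eq:crossing} is immediate.

\begin{proof}[Proof of Theorem \ref{thm:euc}]
Translate so that $\int_\Sigma x\,d\mu=0$. Testing \eqref{eq:rayleigh} with $x_1,\dots,x_n$ and adding the results, we get
\begin{equation*}
    \sigma_1(\Omega)\int_\Sigma r^2\,d\mu\leq n|\Omega|.
\end{equation*}
Take $f=r^2/R$ and $w=n-f'=n-2r/R$. Then $f(R)|S_R|=n|B_R|$, and $w$ is strictly decreasing with $w(R)=n-2\geq0$. Proposition \ref{prop:three-term} and Lemma \ref{lem:transplant} give
\begin{equation*}
    \Bigl(\frac1R-\sigma_1(\Omega)\Bigr)\int_\Sigma r^2\,d\mu
    \geq\int_\Sigma f\,d\mu-n|\Omega|
    \geq\int_{B_R}w\,dv-\int_\Omega w\,dv\geq0.
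\end{equation*}
Hence $\sigma_1(\Omega)\leq1/R$, which is \eqref{eq:euc} because $|\Sigma|=|\Sn^{n-1}|R^{n-1}$. In the case of equality, Lemma \ref{lem:transplant} gives $\Omega=B_R$. The converse holds because $\sigma_1(B_R)=1/R$.
\end{proof}

\section{The hyperbolic case}\label{sec.4}

The proof in $\HH^n$ is the same, with the Steklov eigenfunctions of a ball in place of the coordinates. The additional step is to check \eqref{eq:crossing}.

\subsection{The eigenfunctions of a ball}

Let $\lambda=\sinh r$. In the notation of \cite{GWZ26}, put
\begin{equation*}
    g(r):=\frac1{\lambda(r)^{n-1}}\int_0^r\lambda(s)^{n-1}\,ds,
    \qquad
    q:=(g')^2+(n-1)\frac{g^2}{\lambda^2}.
\end{equation*}
The function $g$ extends to a smooth odd function with $g'(0)=1/n$. Differentiating $g'=1-(n-1)\lambda'g/\lambda$ gives
\begin{equation}\label{eq:ode}
    g''=(n-1)\Bigl(\frac g{\lambda^2}-\frac{\lambda'g'}{\lambda}\Bigr),
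    \quad\text{that is,}\quad
    (\lambda^{n-1}g')'=(n-1)\lambda^{n-3}g.
\end{equation}
It follows that $g'>0$ and that $(\lambda^{n-1}gg')'=\lambda^{n-1}q$. In particular,
\begin{equation}\label{eq:q-ball}
    \int_{B_R}q\,dv=g(R)g'(R)|S_R|.
\end{equation}
In normal coordinates at $O$, the smooth functions $\varphi_i:=g(r)x_i/r$ satisfy
\begin{equation}\label{eq:sums}
    \sum_{i=1}^n\varphi_i^2=g^2,
    \qquad
    \sum_{i=1}^n|\nabla\varphi_i|^2=q.
\end{equation}
They are harmonic by \eqref{eq:ode}, and they are the first nonconstant Steklov eigenfunctions of $B_R$ (see \cite{BS14}), so that
\begin{equation*}
    \sigma_*:=\sigma_1(B_R)=\frac{g'(R)}{g(R)}.
\end{equation*}
Indeed, on separating variables, a spherical harmonic of degree $\ell\geq1$ gives the eigenvalue $a'(R)/a(R)$, where $a$ is a positive solution of $(\lambda^{n-1}a')'=\ell(\ell+n-2)\lambda^{n-3}a$ that is regular at $0$. The function $\lambda^{n-1}(a'g-ag')$ vanishes at $0$ and is non-decreasing, so $a'/a\geq g'/g$.

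\subsection{The radial comparison}

\begin{lemma}\label{lem:radial}
The function $w:=q-2\sigma_*gg'$ satisfies \eqref{eq:crossing}.
\end{lemma}

\begin{proof}
The function $y:=\lambda g'/g$ is smooth and positive on $[0,\infty)$, with $y(0)=1$. Set $z:=\lambda y'$. By \eqref{eq:ode},
\begin{equation*}
    z=n-1-(n-2)\lambda'y-y^2,
    \quad\text{and so}\quad
    z'=-(n-2)\lambda y-\frac{(n-2)\lambda'+2y}{\lambda}\,z.
\end{equation*}
Thus $z'<0$ wherever $z>0$. Since $z(0)=0$, we conclude that $z\leq0$. Hence $y$ is non-increasing, $0<y\leq1$, and $g'/g=y/\lambda$ is strictly decreasing.

Now write
\begin{equation}\label{eq:split}
    w=p+2gg'\Bigl(\frac{g'}g-\sigma_*\Bigr),
    \qquad
    p:=(n-1)\frac{g^2}{\lambda^2}-(g')^2.
\end{equation}
The definition of $y$ and \eqref{eq:ode} give
\begin{equation*}
    p=(n-1-y^2)\frac{g^2}{\lambda^2}\geq0,
    \qquad
    p'=2(n-1)(y^2-1)\frac{\lambda'g^2}{\lambda^3}\leq0.
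\end{equation*}
So the first summand of $w$ in \eqref{eq:split} is nonnegative and non-increasing. The second is positive on $(0,R)$, zero at $R$, and negative on $(R,\infty)$. This proves \eqref{eq:crossing}.
\end{proof}

\subsection{Proof of the hyperbolic inequality}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Let $G(r):=\int_0^rg(s)\,ds$. This function is smooth and even, and it tends to infinity because $g$ is positive and increasing on $(0,\infty)$. Therefore
\begin{equation*}
    o\longmapsto\int_\Sigma G\bigl(d(o,x)\bigr)\,d\mu(x)
\end{equation*}
is smooth on $\HH^n$ and attains its minimum. Take a minimum point as the origin $O$. The components of the gradient at $O$ are $-\int_\Sigma\varphi_i\,d\mu$, so these integrals vanish. By \eqref{eq:rayleigh} and \eqref{eq:sums},
\begin{equation*}
    \sigma_1(\Omega)\int_\Sigma g^2\,d\mu\leq\int_\Omega q\,dv.
\end{equation*}

Take the increasing function $f=\sigma_*g^2$. Then $f(R)|S_R|=\int_{B_R}q\,dv$ by \eqref{eq:q-ball}, and $q-f'$ is the function $w$ of Lemma \ref{lem:radial}. Proposition \ref{prop:three-term} and Lemma \ref{lem:transplant} give
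\begin{equation*}
    \bigl(\sigma_*-\sigma_1(\Omega)\bigr)\int_\Sigma g^2\,d\mu
    \geq\int_\Sigma f\,d\mu-\int_\Omega q\,dv
    \geq\int_{B_R}w\,dv-\int_\Omega w\,dv\geq0.
\end{equation*}
Since $\sigma_*=\sigma_1(\Omega^*)$, this proves \eqref{eq:hyp}. In the case of equality, Lemma \ref{lem:transplant} gives $\Omega=B_R$. Conversely, if $\Omega$ is a geodesic ball, then it is congruent to $\Omega^*$ and the two eigenvalues agree.
\end{proof}

\end{document}
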